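\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PhiN}{\Phi_{\!N}}

\title{Contrarian Incentives and Social Learning\\ from Two Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study social learning when agents pay for information, prefer less popular actions, and see only part of the history. If the premium for an action is logarithmic in its popularity, two randomly sampled predecessors suffice for complete learning in every finite decision problem, however small the premium and whatever else agents observe. The required condition on information is also necessary; with two states, any free informative signal satisfies it. A subsidy of vanishing per capita cost then makes the fraction of optimal actions converge to one. In the binary model of Ivanik and Lukyanov, the full-history learning criterion remains exact with two sampled predecessors but not with one. When Gaussian precision $\rho$ costs $\kappa\rho^\beta$, $\beta>1/2$, a visible and suitably weighted popularity index limits the expected mistakes of $T$ agents to order $T^{2/(2\beta+1)}$. Under a public history, no scheme of action-contingent transfers achieves a lower order, while the empirical frequency yields at least order $T/(\log T)^{2\beta-1}$.
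\end{abstract}

\section{Introduction}\label{sec:intro}

A portfolio manager deciding which sector to back seldom has a complete record of what other managers have chosen. She hears of a few decisions, and she may commission research of her own. Her return is lower in a crowded position, although she cannot see how crowded each position is. We ask whether a preference for less popular actions can aggregate costly information when agents know this little about one another, and how many mistakes society must make along the way.

\citet{IL2026}, building on \citet{Eyster2014}, show that such a preference can sustain learning when there are two states, two actions, and a public history. Popularity moves the decision cutoff toward the public belief, where information is most valuable. They characterize the information costs under which this belief converges to the truth. Their argument relies on a public belief that is a martingale, and they leave limited observation open. They also do not determine the speed of convergence, or whether a contrarian premium is a good instrument of policy.

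Our main result is that two observations are enough. Take any finite sets of states and actions and any payoff function. Reduce the payoff of each action by $k$ times the logarithm of its past frequency, where $k>0$ may be arbitrarily small. Suppose each agent sees two randomly drawn predecessors and possibly anything else about the history. Then, in every equilibrium, the distribution of actions converges to the one that would prevail if the state were known. The only requirement on information is that an agent who is indifferent between two actions, and whose ranking of them depends on the state, finds some experiment worth its cost. This requirement cannot be weakened, and it allows signals to be bounded and very weak. If $k$ declines slowly to zero, almost all agents act optimally and the subsidy per agent vanishes.

The argument uses no public belief. An agent can always copy a sampled predecessor. Whatever she gains over copying raises a bounded potential, so the gain must usually be small. Consider an agent whose two draws differ. If copying the first is optimal, so is copying the second, and she is indifferent. She would then buy information unless the payoff difference averaged to zero in each state separately. Consider next an agent whose draws agree. Agreement is more likely when the action is overcrowded, so it is bad news about that action's premium. Unless popularity is already at its full-information level, some such agent gains by switching. Divided samples therefore bring in new information, and unanimous samples break wrong herds.

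The same method covers sufficiently strong bounded premia, with samples whose size depends at most on the number of actions. In the binary model, it shows that the criterion of Ivanik and Lukyanov is necessary and sufficient under \emph{every} observation structure that supplies two random predecessors. One predecessor does not suffice.

We then turn to speed, in the binary model with Gaussian signals. Take linear precision cost for concreteness. When popularity is the empirical frequency and the history is public, learning is complete, but the expected fraction of mistakes among $T$ agents is at least of order $1/\log T$. When the $t$th action receives weight $t^{-2/3}$ in the index, the fraction is at most of order $T^{-1/3}$. This guarantee holds whatever agents observe in addition to the index. Under a public history, no planner who uses action-contingent transfers can improve its order. We obtain the corresponding exponent for every power cost that permits learning.

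The paper is closest to \citet{IL2026} and \citet{Eyster2014}, whose payoffs we generalize. Without payoff externalities, learning under a public history fails with bounded signals \citep{SmithSorensen2000}, and the general results for networks require unbounded beliefs or excludability \citep{Acemoglu2011,Kartik2024}. Bounded signals can be aggregated by having some agents ignore the history \citep{Peres2020}, or by constructing a network to fit the signal \citep{Chen2026,Sugano2026}. Costly information is a further obstacle \citep{BurguetVives2000,Ali2018}. Our result needs neither special agents nor a designed network.

The use of a divided sample comes from \citet{BanerjeeFudenberg2004}. With a continuum of agents and a minimal informativeness condition, they show that proportional samples of size two lead to efficient choices. With discrete agents, popularity is random given the state, and the premium is what controls this randomness. \citet{Monzon2019} combines sampling with payoff interdependence and obtains ex post optimal actions when signals are unbounded. Both papers compare an agent's payoff with that of imitation, as we do. Our potential is the standard one for congestion games \citep{Beckmann1956,Sandholm2001}.\footnote{\citet{Macault2022} study learning in congestion games from publicly observed costs. Here realized payoffs are never observed.}

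On speed, \citet{HannCaruthers2018} and \citet{RosenbergVieille2019} treat free signals without transfers. \citet{SmithSorensenTian2021} show that a planner wishes to encourage contrarian behavior. \citet{Brandl2026} show that transfers can make the expected number of mistakes finite for a class of free unbounded signals. With costly Gaussian signals and a public history this is impossible, and we identify the best growth rate. Our upper bound treats popularity as a forecast evaluated by a proper scoring rule, an idea taken from the analysis of prediction markets \citep{Hanson2003,Ostrovsky2012}.

Section~\ref{sec:model} presents the model and the comparison with imitation. Section~\ref{sec:samples} proves the learning results. Section~\ref{sec:speed} determines the optimal speed, and Section~\ref{sec:conclusion} concludes. The appendices contain the remaining proofs.

\section{Model and the gain over imitation}\label{sec:model}

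\subsection{Actions, popularity, and observation}

The state $\theta$ is drawn once from a finite set $\Theta$ according to a full-support prior $\mu_1$. Each agent $t=1,2,\ldots$ takes one action $a_t$ in a finite set $A$. Popularity $z_t\in\Delta(A)$ starts at a known point and follows
\begin{equation}\label{eq:update}
z_{t+1}=z_t+\gamma_t(\1_{a_t}-z_t),\qquad 0<\gamma_t\le1,\quad \gamma_t\to0,\quad \sum_t\gamma_t=\infty,
\end{equation}
where $\1_a$ is the point mass at $a$ and the gains $\gamma_t$ are deterministic. The gains $\gamma_t=1/t$ give the empirical frequency. Before information costs, agent $t$ receives $v_{a_t}(z_t,\theta)$, where
\[
v_a(z,\theta)=u(a,\theta)-f_a(z(a)).
\]
We write $v$ for the vector of these payoffs and consider two kinds of premium.

A \emph{continuous} premium has each $f_a$ continuous and strictly increasing on $[0,1]$. It is \emph{proportional} if $f_a(y)=ky$ with $k>0$.

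A \emph{logarithmic} premium has $f_a(y)=k\log y$ with $k>0$. In this case popularity is the empirical frequency with one initial count per action:
\[
z_t(a)=\frac{1+N_t(a)}{t-1+|A|},\qquad N_t(a)=\#\{i<t:a_i=a\}.
\]
Thus $\gamma_t=1/(t+|A|)$ and $z_t(a)\ge\gamma_t$.

In both cases $v$ is the gradient in $z$ of the continuous, strictly concave potential
\[
\Phi(z,\theta)=\sum_{a}\Big[u(a,\theta)z(a)-\int_0^{z(a)}f_a(y)\,dy\Big].
\]
Its maximizer $z^*(\theta)$ on $\Delta(A)$ is the \emph{full-information equilibrium}: every action used at $z^*(\theta)$ is optimal there. Under a logarithmic premium, $z^*(\theta)$ is proportional to $\exp(u(\cdot,\theta)/k)$. We call a continuous premium \emph{strong} if, in every state, all actions are optimal at $z^*(\theta)$. A proportional premium is strong when $k$ is large enough.

Agent $t$ first receives an observation $o_t$. Its law may depend in any commonly known way on the date and on earlier actions and observations, but it does not otherwise depend on the state. She need not see $z_t$.

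We say that agent $t$ has \emph{$n$ draws} if she can compute, from $o_t$ and a private randomization, a list $(b_1,\ldots,b_n)\in A^n$ whose law given $(\theta,z_t)$ is within $t^{-1/2}$ in total variation of $n$ independent draws from $z_t$.\footnote{The tolerance accommodates sampling without replacement and the initial counts. Its exact size is unimportant.} An observation structure \emph{provides $n$ draws} if all sufficiently late agents have them. When popularity is a frequency, it is enough to see $n$ uniformly sampled predecessors. An agent who sees the index or the whole history can simulate any number of draws. Additional observations never destroy the property.

\subsection{Experiments and equilibrium}

After seeing $o_t$, the agent selects an experiment $e$ from a fixed menu. It costs $C(e)\ge0$ and yields a private signal with law $P_{e,\theta}$, independent of everything else given $e$ and $\theta$. The menu contains a free, uninformative null experiment. Other experiments also carry a deterministic fee $F_t\ge0$, with $F_t\to0$. The agent sees her signal and then acts.\footnote{We do not need the menu to be compact. Unlike \citet{IL2026}, we require the signal law of a given experiment to be independent of the agent's belief, as it is in their Gaussian and binary specifications.}

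In an equilibrium, each agent maximizes her expected net payoff given her predecessors' strategies. Mixing is allowed. Since successors do not affect her payoff, an equilibrium exists by recursion whenever these maxima are attained. Learning is \emph{complete} if $z_t-z^*(\theta)\to0$ in probability.

Suppose an agent considers switching from a default action to an alternative. Let $x_\omega$ be the gain from switching in state $\omega$, weighted by the probability of that state. Before the fee, the value of the option to investigate and switch is
\begin{equation}\label{eq:Omega}
\Omega(x)=\sup_{e,E}\Big\{\sum_{\omega\in\Theta}x_\omega P_{e,\omega}(E)-C(e)\Big\},
\end{equation}
where $E$ ranges over events of the signal. The function $\Omega$ is nondecreasing and $1$-Lipschitz in the $\ell^1$ norm. The null experiment, complementation of $E$, and nonnegativity of costs give, respectively,
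\begin{equation}\label{eq:Omega-facts}
\Omega(x)\ge\max\Big\{0,\sum_\omega x_\omega\Big\},\quad
\Omega(-x)=\Omega(x)-\sum_\omega x_\omega,\quad
\Omega(sx)\ge\Omega(x)\ \ (s\ge1).
\end{equation}

\begin{definition}
The menu is \emph{discriminating} if $\Omega(x)>0$ for every $x\ne0$ with $\sum_\omega x_\omega=0$.
\end{definition}

A single free signal is discriminating when its conditional laws are linearly independent. With two states, this says only that the signal is informative. In general it holds for a generic signal with at least $|\Theta|$ realizations. Gaussian signals $N(m_\theta,1/\rho)$ with distinct means and cost $\kappa\rho^\beta$ are discriminating exactly when $\beta>(|\Theta|-1)/2$.\footnote{For $x\ne0$ with zero sum, let $j$ be the first index with $\sum_\omega x_\omega m_\omega^j\neq0$. The Vandermonde determinant gives $j\le|\Theta|-1$, with equality for some $x$. Expanding the normal density shows that gross value has exact order $\rho^{j/2}$ as $\rho\to0$. If $\beta>j/2$, weak signals are profitable. Otherwise the ratio of value to cost is bounded over all $\rho$, so $\Omega$ vanishes at a small multiple of $x$.}

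\subsection{What an agent gains over imitation}

Fix $n$. Let $\pi$ be a law of $(\theta,z)$ whose first marginal is the prior. Under a logarithmic premium, we consider only laws supported on finitely many interior values of $z$. For a list $b\in A^n$ and an action $a$, put $w_b(z)=\prod_iz(b_i)$ and define
\begin{align*}
x^\pi_\omega(b,a)&=\E_\pi\big[\1\{\theta=\omega\}\,w_b(z)\,(v_a-v_{b_1})\big],\\
J(\pi)&=\max_{b,a}\Omega\big(x^\pi(b,a)\big),\qquad
V(\pi)=\E_\pi\big[\Phi(z^*(\theta),\theta)-\Phi(z,\theta)\big].
\end{align*}
Thus $J$ is the gain from the best simple departure from copying the first draw, and $V$ is the shortfall in potential. Let $\pi_t$ be the law of $(\theta,z_t)$ and write $V_t=V(\pi_t)$. Learning is complete if and only if $V_t\to0$.

\begin{lemma}\label{lem:imitation}
There are a date $t_0$ and a sequence $\xi_t\to0$, independent of the observation structure, with the following property. If $t\ge t_0$ and agent $t$ has $n$ draws and responds optimally to arbitrary strategies of her predecessors, then
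\[
V_{t+1}\le V_t-\gamma_t\big(\tfrac12J(\pi_t)-\xi_t\big).
\]
\end{lemma}

\begin{proof}
Put $R_t=\E[(\1_{a_t}-z_t)\cdot v(z_t,\theta)]$. Fix $b,a,e,E$. The agent could copy her first draw, except that when her list equals $b$ she buys $e$ and switches to $a$ on $E$. With exact draws, this earns at least
\[
\E[z_t\cdot v(z_t,\theta)]+\sum_\omega x^{\pi_t}_\omega(b,a)P_{e,\omega}(E)-C(e)-F_t.
\]
Payoffs are $O(\log t)$, so inexact draws lower this bound by at most $O(t^{-1/2}\log t)$. Her optimal gross payoff is at least as large as her optimal net payoff. Hence
\begin{equation}\label{eq:RJ}
R_t\ge J(\pi_t)-o(1),
\end{equation}
where $o(1)$ denotes a sequence that depends only on the primitives.

For a continuous premium, $v$ is uniformly continuous. Therefore $V_{t+1}\le V_t-\gamma_t(R_t-o(1))$, and the claim follows.

For a logarithmic premium, put $m_t=\min_az_t(a)\ge\gamma_t$. Then
\[
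\Phi(z_{t+1},\theta)-\Phi(z_t,\theta)=\gamma_t(\1_{a_t}-z_t)\cdot v(z_t,\theta)-k\sum_az_{t+1}(a)\log\frac{z_{t+1}(a)}{z_t(a)}.
\]
The last sum is at most $\sum_a(z_{t+1}(a)-z_t(a))^2/z_t(a)\le\gamma_t^2/m_t$. Treating separately the cases $m_t\ge\sqrt{\gamma_t}$ and $m_t<\sqrt{\gamma_t}$ gives
\[
\frac{\gamma_t}{m_t}\le\sqrt{\gamma_t}+\frac{2\log(1/m_t)}{\log(1/\gamma_t)}.
\]
The agent could choose uniformly at random, so $R_t\ge(k/|A|)\E\log(1/m_t)-K$, where $K=\max u-\min u+k\log|A|$. It follows that
\[
V_{t+1}\le V_t-\gamma_t\Big(R_t-k\sqrt{\gamma_t}-\frac{2|A|(R_t+K)}{\log(1/\gamma_t)}\Big).
\]
For large $t$, the coefficient of $R_t$ in the bracket lies in $[1/2,1]$ and the other terms are $o(1)$. Now apply \eqref{eq:RJ}.
\end{proof}

The departures used in the proof ignore everything except the draws. This is why the lemma holds regardless of what else agents observe. It reduces the dynamic problem to a static one.

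\begin{lemma}\label{lem:descent}
Suppose $V(\pi^j)\to0$ for every sequence of laws with $J(\pi^j)\to0$. For each $\varepsilon>0$ there are $\zeta>0$ and $T$ such that
\begin{equation}\label{eq:descent}
V_{t+1}\le\max\{V_t-\zeta\gamma_t,\ \varepsilon\}
\end{equation}
whenever $t\ge T$ and agent $t$ has $n$ draws and responds optimally. In particular, learning is complete in every equilibrium of every structure that provides $n$ draws.
\end{lemma}

\begin{proof}
Choose $\zeta$ so that $J\ge4\zeta$ wherever $V\ge\varepsilon/2$. Choose $T\ge t_0$ so that $\xi_t\le\min\{\zeta,\varepsilon/2\}$ for $t\ge T$. Lemma~\ref{lem:imitation} gives $V_{t+1}\le V_t-\zeta\gamma_t$ if $V_t\ge\varepsilon/2$, and $V_{t+1}\le\varepsilon$ otherwise. Since the gains are not summable, $\limsup_tV_t\le\varepsilon$.
\end{proof}

For a continuous premium, $J$ and $V$ are continuous on the compact set of laws. It is then enough to verify that $J(\pi)=0$ implies $V(\pi)=0$.

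\section{When small samples suffice}\label{sec:samples}

\subsection{A criterion for all decision problems}

\begin{theorem}\label{thm:main}
Suppose the menu is discriminating. For every $A$, $u$, and prior, learning is complete in every equilibrium of every observation structure that provides $n$ draws, in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item the premium is logarithmic, with any $k>0$, and $n=2$;
\item the premium is continuous and strong, $|A|=2$, and $n=2$;
\item the premium is continuous and strong, and $n=|A|+1$; or it is proportional and strong, and $n=3$.
\end{enumerate}
Conversely, suppose the menu is not discriminating. For every prior there is a two-action problem such that, under any of these premia and any observation structure, some equilibrium has no purchases and incomplete learning.
\end{theorem}

\begin{proof}
Take laws with $J(\pi^j)\to0$. By \eqref{eq:Omega-facts}, for all $b$ and $a$,
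\begin{equation}\label{eq:switch}
\limsup_j\E_{\pi^j}\big[w_b(z)(v_a-v_{b_1})\big]\le0.
\end{equation}
We claim that, in addition,
\begin{equation}\label{eq:divided}
x^{\pi^j}(b,a)\to0\qquad\text{whenever $a$ appears in $b$.}
\end{equation}
Let $b'$ be a reordering of $b$ that begins with $a$. Then $x^{\pi^j}(b',b_1)=-x^{\pi^j}(b,a)$. These vectors are bounded; in the logarithmic case this is because $yy'\log(y/y')$ is bounded on $(0,1]^2$. Every limit point $x$ satisfies $\Omega(x)=\Omega(-x)=0$. Its coordinates therefore sum to zero, and $x=0$ because the menu is discriminating.

Consider case (i). Fix $a\ne a'$ and put $r=r_{aa'}(\theta)=\exp[(u(a,\theta)-u(a',\theta))/k]$. Then
\[
v_{a'}-v_a=k\log\frac{z(a)}{r\,z(a')}.
\]
Apply \eqref{eq:switch} to the list $(a,a)$ and \eqref{eq:divided} to the list $(a,a')$, with $a'$ as the alternative. The second conclusion holds state by state, so we may multiply it by $r_{aa'}(\omega)$, sum over $\omega$, and subtract it from the first. This gives
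\[
\limsup_j\E_{\pi^j}\Big[z(a)\big(z(a)-rz(a')\big)\log\frac{z(a)}{r\,z(a')}\Big]\le0.
\]
The integrand is at least $z(a)(z(a)-rz(a'))^2/\max\{1,r\}$. Hence
\[
\E_{\pi^j}\sum_{a,a'}z(a)\big(z(a)-r_{aa'}(\theta)z(a')\big)^2\to0.
\]
The sum is continuous on the closed simplex. If it vanishes, pick $a$ with $z(a)>0$; then $z(a')=z(a)/r_{aa'}(\theta)$ for all $a'$, so $z=z^*(\theta)$. Thus $V(\pi^j)\to0$, and Lemma~\ref{lem:descent} applies. Cases (ii) and (iii) are deduced from \eqref{eq:switch} and \eqref{eq:divided} in Appendix~\ref{app:samples}.

For the converse, take $x\ne0$ with zero sum and $\Omega(x)=0$. Then $\Omega(-x)=0$ as well. Let $A=\{0,1\}$, $u(0,\omega)=0$, and $u(1,\omega)=x_\omega/\mu_1(\omega)$. Suppose all predecessors act deterministically without information. The next agent knows $z_t$ and holds the prior. Her weighted gains from action 1 are $x+s\mu_1$ for some scalar $s$. If $s\le0$, then $\Omega(x+s\mu_1)=0$, so action 0 without information is optimal. If $s>0$, then $\Omega(-x-s\mu_1)=0$, so action 1 without information is optimal. This defines an equilibrium in which $z_t$ does not depend on the state. But $u(1,\cdot)$ is not constant, and both actions are optimal at $z^*(\theta)$, so $z^*(\theta)$ does depend on the state.
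\end{proof}

The theorem is false without a premium. A public history provides any number of draws, and bounded signals then leave learning incomplete \citep{SmithSorensen2000}. Part (i) shows that an arbitrarily small logarithmic premium removes this failure. The logarithm matters because its reward for a rare action eventually exceeds any payoff disadvantage. A bounded premium must be strong to have the same effect.

\subsection{A vanishing subsidy}

We can regard the logarithmic premium as a subsidy of $k\log(1/z_t(a))$ for action $a$, and evaluate actions by $u$ alone. Since $z^*(\theta)$ maximizes $z\cdot u(\cdot,\theta)$ plus $k$ times the entropy of $z$, the long-run loss per agent is at most $k\log|A|$. To offer this subsidy, a planner needs only to count past actions. Letting $k$ decline removes the remaining loss.

\begin{corollary}\label{cor:subsidy}
Fix $u$, the prior, the fees, and a discriminating menu. There is a deterministic sequence $k_t\downarrow0$ with the following property. If agent $t$ receives the subsidy $k_t\log(1/z_t(a_t))$, then in every equilibrium of every structure that provides two draws, the fraction of agents whose action maximizes $u(\cdot,\theta)$ converges to one in probability. The average subsidy converges to zero along every path.
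\end{corollary}

The schedule depends on the primitives, but not on the observation structure or the equilibrium. The conclusion concerns the fraction of optimal actions. It allows errors by a vanishing share of agents at any horizon.

\subsection{The binary model: two draws and one}

The \emph{binary model} has $\Theta=A=\{0,1\}$, $u(a,\theta)=\1\{a=\theta\}$, and a proportional premium. We identify beliefs and popularity with their weights on $1$. Then
\[
v_1-v_0=2(\theta-c_k(z)),\qquad c_k(z)=\tfrac12+k\big(z-\tfrac12\big).
\]
The premium is strong exactly when $k\ge1$. At $k=1$, we have $z^*(\theta)=\theta$.

For an agent with belief $\mu$ and a known cutoff $c$, put $x(\mu,c)=(-2(1-\mu)c,\ 2\mu(1-c))$. By \eqref{eq:Omega-facts}, her net value of information is
\begin{equation}\label{eq:W}
W(\mu,c)=\begin{cases}\Omega(x(\mu,c)),&c\ge\mu,\\ \Omega(-x(\mu,c)),&c\le\mu.\end{cases}
\end{equation}
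It is nondecreasing in $c$ up to $\mu$ and nonincreasing thereafter. Let
\[
G_k(\mu)=\max_{z\in[0,1]}W(\mu,c_k(z)).
\]
Theorem~3.2 of \citet{IL2026} states that, under a public history, beliefs converge to the state from every interior prior and initial index if and only if $G_k>0$ on $(0,1)$. Their criterion turns out not to depend on what agents observe.

\begin{theorem}\label{thm:binary}
In the binary model with $k>0$, fix any observation structure that provides two draws. Learning is complete from every interior prior and in every equilibrium if and only if $G_k(\mu)>0$ for all $\mu\in(0,1)$.
\end{theorem}

\begin{proof}
Suppose $G_k(\mu)=0$. From the prior $\mu$, no feasible cutoff makes information valuable. There is then an equilibrium without purchases, in which $z_t$ is deterministic. Since $z^*(0)\ne z^*(1)$, learning is incomplete.

Now suppose $G_k>0$ on $(0,1)$. If $k\ge1$, then $G_k(\mu)=\Omega(2\mu(1-\mu)(-1,1))$. By \eqref{eq:Omega-facts}, the menu is discriminating, and Theorem~\ref{thm:main}(ii) applies.

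If $k<1$, put $\ell=(1-k)/2$. We claim that $\Omega(y)>0$ whenever $y$ has a positive coordinate. By symmetry of the argument, suppose $y_1>0$. Choose $s\ge1$ with $s\ell\ge|y_0|$, and then $\mu\in(0,\ell)$ with $2s\mu\le y_1$. Then $y\ge s\,x(\mu,\ell)$, so $\Omega(y)\ge\Omega(x(\mu,\ell))=G_k(\mu)>0$.

Apply Lemma~\ref{lem:descent} with $n=1$. If $J(\pi)=0$, the claim gives
\[
\E_\pi[\1\{\theta=1\}(1-z)(v_1-v_0)]\le0,\qquad \E_\pi[\1\{\theta=0\}\,z\,(v_0-v_1)]\le0.
\]
Because $k<1$, the correct action is strictly better at every $z$. Hence $z=\theta=z^*(\theta)$ almost surely.
\end{proof}

The \emph{Gaussian menu} offers a signal $N(\theta,1/\rho)$ at cost $\kappa\rho^\beta$ for each $\rho>0$. By Theorem~4.1 of \citet{IL2026}, the criterion holds for this menu exactly when $k\ge1$ and $\beta>1/2$. The same boundary therefore applies when each agent sees only two predecessors. The number two cannot be lowered.

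\begin{proposition}\label{prop:one}
In the binary model with $k=1$, suppose each agent observes one fresh draw from $z_t$ and nothing else. If the menu is Gaussian, or if its likelihood ratios are uniformly bounded above and away from zero, learning is incomplete in every equilibrium.
\end{proposition}

With one draw there are no divided samples. Once a predecessor is sufficiently reliable, any departure from imitation makes the population less informative. The proof follows the logic of the impossibility results for one bit of memory \citep{Cover1969,Drakopoulos2013}.

\section{Gaussian precision and the speed of learning}\label{sec:speed}

Throughout this section we use the binary model with $k=1$ and no entry fee. We treat the premium as a transfer and measure social loss by mistakes and information costs:
\[
M_T=\sum_{t\le T}\1\{a_t\ne\theta\},\qquad \mathcal L_T=\E\Big[M_T+\sum_{t\le T}C(e_t)\Big].
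\]
Write $\sigma(y)=y(1-y)$.

\subsection{A guarantee when popularity is visible}

\begin{theorem}\label{thm:upper}
Suppose $W(\mu,\mu)\ge w\,\sigma(\mu)^p$ for all $\mu$, where $w>0$ and $p>1$. Let $\gamma_t=t^{-\alpha}$ with $0<\alpha<1$, and put
\[
\lambda=\min\Big\{\frac\alpha p,\ \frac{1-\alpha}{p-1}\Big\}.
\]
There is a constant $K=K(p,w,\alpha)$ such that $\mathcal L_T\le KT^{1-\lambda}$ for all $T$, for every prior, and in every equilibrium of every observation structure in which $o_t$ reveals $z_t$.
\end{theorem}

The two terms in $\lambda$ reflect two demands on the index. At uncertainty $\varepsilon$, the assumption guarantees valuable information when the cutoff is within order $\varepsilon^p$ of the belief. Updates must be small enough to resolve that distance. They must also be large enough for the cutoff to follow the belief as it moves. The choice $\alpha=p/(2p-1)$ balances these demands and gives $\lambda=1/(2p-1)$.

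\subsection{The optimal rate}

A \emph{transfer scheme} replaces the premium by an arbitrary, commonly known payment that depends on the date, the earlier actions, and the agent's own action. It can induce any cutoff after any history.

\begin{theorem}\label{thm:rate}
Let the menu be Gaussian with $\beta>1/2$, and fix an interior prior. The following bounds hold in every equilibrium and for all $T\ge2$.
\begin{enumerate}[label=(\roman*)]
\item With the premium and $\gamma_t=t^{-2\beta/(2\beta+1)}$, under every observation structure that reveals $z_t$,
\[
\mathcal L_T\le K\,T^{2/(2\beta+1)}.
\]
\item With any transfer scheme and a public history,
\[
\E M_T\ge K^{-1}\,T^{2/(2\beta+1)}.
\]
\item With the premium, a public history, and $\gamma_t=t^{-\alpha}$, $0<\alpha\le1$,
\[
\E M_T\ge K^{-1}\,T\,\Gamma_T^{-(2\beta-1)},\qquad\Gamma_T=\sum_{t\le T}\gamma_t.
\]
In particular, the empirical frequency produces at least order $T/(\log T)^{2\beta-1}$ expected mistakes.
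\end{enumerate}
The constant $K$ depends only on $\beta$, $\kappa$, and the prior, and in (iii) also on $\alpha$.
\end{theorem}

To see the source of the exponent, consider a public belief at distance $\varepsilon$ from certainty. Whatever the cutoff, an agent buys precision of order at most $\varepsilon^{2/(2\beta-1)}$. Each purchase also carries a probability of error bounded away from zero: a signal that would almost never change her decision is not worth buying.\footnote{This reflects the nonconcavity in the value of information identified by \citet{RadnerStiglitz1984}. Lemma~\ref{lem:gauss} gives the uniform version that we need.} Reaching uncertainty $\varepsilon$ therefore costs order $\varepsilon^{-2/(2\beta-1)}$ mistakes, while remaining there costs order $\varepsilon T$. The smallest sum has order $T^{2/(2\beta+1)}$.

Parts (i) and (ii) show that a premium based on one running average attains this order. A planner who knows the whole history and computes the public belief can gain at most a constant factor.\footnote{The lower bound does not cover planners who conceal the history, or payments that depend on the state or on later actions.} The weights in the average are essential. Each purchase moves the belief, and further purchases require the cutoff to follow. The total distance that the cutoff can travel in log odds is of order $\Gamma_T$, which is only $\log T$ for the empirical frequency. For $2\beta/(2\beta+1)\le\alpha<1$, Theorem~\ref{thm:upper} matches part (iii), and the loss under a public history has exact order $T^{1-(1-\alpha)(2\beta-1)}$.

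\section{Conclusion}\label{sec:conclusion}

Contrarian incentives sustain learning with very little social information. Two random observations and an arbitrarily small logarithmic premium suffice in every finite decision problem, provided indifferent agents find information worth buying. In the binary Gaussian model, a visible popularity index with the right weights also achieves the best order of loss available to action-contingent transfers under a public history.

The learning results rely on samples that are representative of the popularity entering payoffs. They do not cover an agent who sees only a fixed number of immediate predecessors. We have also not determined whether the sample sizes in Theorem~\ref{thm:main}(iii) are minimal, or the best speed when agents have two draws and cannot see the index.

\appendix
\numberwithin{equation}{section}

\section{Proofs for learning from samples}\label{app:samples}

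\subsection{Proof of Theorem~\ref{thm:main}, cases (ii) and (iii)}

Let $J(\pi)=0$ and take expectations under $\pi$. We must show that $z=z^*(\theta)$ almost surely. Applied to the constant sequence, \eqref{eq:switch} holds as an inequality and \eqref{eq:divided} as an equality.

\emph{Two actions.} Identify $z$ with the weight on action 1 and put $d=v_1-v_0$. Since the premium is strong, $d$ is strictly decreasing in $z$ and vanishes at $z^*(\theta)$. The divided list gives
\begin{equation}\label{eq:mixed}
\E[\1\{\theta=\omega\}z(1-z)d]=0\qquad\text{for each }\omega.
\end{equation}
The list $(1,1)$ gives $\E[z^2d]\ge0$. Adding \eqref{eq:mixed}, we obtain $\E[zd]\ge0$.

Fix $\omega$ and write $z^*=z^*(\omega)$. If $z^*=1$, then $d\ge0$ in this state, and \eqref{eq:mixed} forces $z\in\{0,1\}$. Hence $zd=0$ almost surely in this state. If $z^*<1$, the identity $(1-z^*)z=z(1-z)+z(z-z^*)$ gives
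\[
(1-z^*)\E[\1\{\theta=\omega\}zd]=\E[\1\{\theta=\omega\}z(z-z^*)d]\le0,
\]
with equality only if $zd=0$ almost surely in this state. Since $\E[zd]\ge0$, we conclude that $zd=0$ almost surely. Exchanging the actions gives $(1-z)d=0$. Thus $d=0$ and $z=z^*(\theta)$.

\emph{Equal payoffs among used actions.} Call $(\theta,z)$ \emph{balanced} if all actions in $\supp z$ have the same payoff. We show that in case (iii) it is almost surely balanced.

Suppose the premium is proportional and $n=3$. Since the coordinates of $z$ sum to one, $v_a-v_{a'}$ is a linear combination of them, with coefficients that depend on the state. Combine the equalities \eqref{eq:divided} for the lists $(a',a,a'')$, $a''\in A$, using these coefficients. The result is $\E[z(a)z(a')(v_a-v_{a'})^2]=0$, as required.

Suppose instead that $n=|A|+1$ and that balance fails with positive probability in state $\omega$. Choose $S\subseteq A$ maximal among the supports on which this happens. Let $y$ maximize $\Phi(\cdot,\omega)$ on $\Delta(S)$; then $(\omega,y)$ is balanced. Take a list $b'$ of length $|A|$ whose set of entries is exactly $S$. For $a,a'\in S$, apply \eqref{eq:divided} to the list $(a',b')$ and the alternative $a$. Multiply by $y(a)$ and sum over $a$ and $a'$:
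\[
\E\Big[\1\{\theta=\omega\}\,w_{b'}(z)\sum_{a'\in S}z(a')(y\cdot v-v_{a'})\Big]=0.
\]
If $\supp z$ does not contain $S$, then $w_{b'}(z)=0$. If it strictly contains $S$, the inner sum vanishes almost surely by maximality. If $\supp z=S$, concavity shows that the inner sum is
\[
(y-z)\cdot v\ge\Phi(y,\omega)-\Phi(z,\omega),
\]
which is positive unless $z=y$. Hence $z=y$ almost surely on this event, contradicting the choice of $S$.

\emph{Unused actions.} Let $(\theta,z)$ be balanced, and let $v^*$ be the common payoff of all actions at $z^*(\theta)$. Some action in $\supp z$ is at least as popular as at $z^*(\theta)$, so $z\cdot v\le v^*$. An unused action is no more popular than at $z^*(\theta)$, so its payoff is at least $v^*$. Thus $v_a\ge z\cdot v$ for every $a$. On the other hand, summing \eqref{eq:switch} over all lists gives $\E[v_a-z\cdot v]\le0$. All actions therefore have the same payoff almost surely, and $z$ maximizes $\Phi(\cdot,\theta)$. \qed

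\subsection{Proof of Corollary~\ref{cor:subsidy}}

Let $V_t^{(j)}$ be the shortfall in potential for $k=1/j$. Put
\[
H_t=\E\big[\max_au(a,\theta)-z_t\cdot u(\cdot,\theta)\big].
\]
Entropy lies in $[0,\log|A|]$, so $|V^{(j)}_t-H_t|\le(\log|A|)/j$. In particular, all these shortfalls are bounded by one constant $\overline V$.

The proof of Theorem~\ref{thm:main}(i) verifies the hypothesis of Lemma~\ref{lem:descent} for $k=1/j$. Let $\zeta_j$ and $T_j$ be the constants that it supplies for $\varepsilon=1/j$. Choose increasing dates $t_j\ge T_j$ with $\zeta_j\sum_{t_j\le t<t_{j+1}}\gamma_t\ge\overline V$. Set $k_t=1/j$ on $[t_j,t_{j+1})$ and $k_t=1$ before $t_1$.

Inequality \eqref{eq:descent} requires optimality only of agent $t$. For all large $j$, it therefore holds for $V^{(j)}$ throughout $[t_j,t_{j+1})$ and gives $V^{(j)}_{t_{j+1}}\le1/j$. Consequently $V^{(j+1)}_{t_{j+1}}\le(1+2\log|A|)/j$. By \eqref{eq:descent} again, the same bound holds for $V_t^{(j+1)}$ throughout the next interval. Hence $H_t\to0$. Since $z_t$ differs from the empirical frequency by $O(1/t)$, the first assertion follows.

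Finally,
\[
\prod_{t\le T}\frac1{z_t(a_t)}=\frac{(T+|A|-1)!}{(|A|-1)!\prod_aN_{T+1}(a)!}\le(|A|+1)^{T+|A|-1},
\]
because the middle term is a multinomial coefficient. Thus $\sum_{t\le T}\log(1/z_t(a_t))=O(T)$. The terms are nonnegative and $k_t\downarrow0$, so the total subsidy is $o(T)$. \qed

\subsection{Optimal Gaussian purchases}

Write $\PhiN$ and $\phi$ for the standard normal distribution function and density.

\begin{lemma}\label{lem:gauss}
Fix $\kappa,\beta>0$. There are constants $K_0$ and $q_0>0$ with the following property. Suppose the probability-weighted gain from action 1 is $s_1>0$ in state 1 and $-s_0<0$ in state 0, and $s=\min\{s_0,s_1\}\le1$. If precision $\eta^2$, with $\eta>0$, is optimal, then
\[
\kappa\eta^{2\beta}\le s\min\{1,\eta\},\qquad|\log(s_0/s_1)|\le K_0\eta,
\]
and each action has probability at least $q_0$ in each state.
\end{lemma}

\begin{proof}
By symmetry, let $\ell=\log(s_0/s_1)\ge0$. Action 1 has probability $\PhiN(\eta/2-\ell/\eta)$ in state 1 and $\PhiN(-\eta/2-\ell/\eta)$ in state 0. Gross value is
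\[
D(\eta)=s_1\PhiN(\eta/2-\ell/\eta)-s_0\PhiN(-\eta/2-\ell/\eta)\le s\min\{1,\eta\}.
\]
It must cover the cost. This proves the first inequality and gives $\eta\le\kappa^{-1/(2\beta)}$.

Suppose $\ell>0$. We have $D(0+)=0$ and $D'(\eta)=s_1\phi(\eta/2-\ell/\eta)$. For $0<y\le1$, the inequality $y^{-2}-1\ge2(1-y)$ gives
\[
D'(y\eta)\le D'(\eta)\,e^{\eta^2/8}\,e^{-(\ell/\eta)^2(1-y)}.
\]
Integrate over $y$ and use the first-order condition $\eta D'(\eta)=2\beta\kappa\eta^{2\beta}$:
\[
\kappa\eta^{2\beta}\le D(\eta)\le2\beta\kappa\eta^{2\beta}e^{\eta^2/8}(\eta/\ell)^2.
\]
Thus $\ell/\eta$ is bounded, as is $\eta$. The bound on action probabilities follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:one}}

There is $M\ge1$ such that, given any date and draw, the probability of each action in one state is at most $M$ times its probability in the other. This is immediate for bounded likelihood ratios. For the Gaussian menu, note that $v_1-v_0=2(\theta-z)$. Given the draw, the weighted gains are therefore nonnegative in state 1 and nonpositive in state 0, and their absolute values sum to at most $2$. If either is zero, the agent buys nothing. Otherwise Lemma~\ref{lem:gauss} applies to every purchase. The bound is preserved under mixing.

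Put $x_\omega=\E[z_t\mid\theta=\omega]$ and $y_t=x_1-x_0$. In state $\omega$, let $g_\omega$ be the probability of action 1 after draw 0, and $h_\omega$ the probability of action 0 after draw 1. Then
\[
y_{t+1}-y_t=\gamma_t\big[(1-x_1)g_1-(1-x_0)g_0+x_0h_0-x_1h_1\big].
\]
If $y_t\ge M/(M+1)$, then $M(1-x_1)\le1-x_0$ and $Mx_0\le x_1$, so $y_{t+1}\le y_t$. Moreover, $y_t<1$ at every date, because the laws of a finite history in the two states are mutually absolutely continuous. Hence $y_t$ cannot converge to one, as complete learning would require. \qed

\section{Proofs for the speed of learning}\label{app:speed}

\subsection{Proof of Theorem~\ref{thm:upper}}

Put $\varepsilon_t=|z_t-\theta|$ and $\delta_t=Bt^{-\lambda}$, where $B\ge1$ will be chosen below. The definition of $\lambda$ gives
\begin{equation}\label{eq:delta}
\gamma_t\le\delta_t^p,\qquad\frac{\delta_t^{1-p}}{t\gamma_t}\le B^{1-p}.
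\end{equation}
Consider dates $t\ge t_1$, where $\delta_{t_1}\le1/2$. Then $\gamma_t\le\delta_t\le1/2$. The constants $K_1,K_2,\ldots$ below are positive and depend only on $p$ and $w$. Define
\[
h_t(y)=(\sigma(y)+\delta_t)^{-p}\ge1,\qquad L_t(z,\theta)=\frac1{\gamma_t}\int_0^{|z-\theta|}y\,h_t(y)\,dy.
\]
Since $h_t$ is symmetric about $1/2$, we have $\partial L_t/\partial z=(z-\theta)h_t(z)/\gamma_t$.

\emph{Changing the score.} We have $\int_0^1h_t\le4\delta_t^{1-p}/(p-1)$, and hence
\[
L_t(z,\theta)\le\frac{4\delta_t^{1-p}}{(p-1)\gamma_t}\,|z-\theta|.
\]
Also $L_{t+1}\le(1+1/t)^{\lambda p+\alpha}L_t\le(1+3/t)L_t$. By \eqref{eq:delta},
\begin{equation}\label{eq:time}
L_{t+1}(z_{t+1},\theta)-L_t(z_{t+1},\theta)\le K_1B^{1-p}\varepsilon_{t+1}.
\end{equation}

\emph{The effect of one action.} Omit the date and write $z'=z_{t+1}$. For $y$ between $z$ and $z'$, we have $(1-\gamma)\sigma(z)\le\sigma(y)\le\sigma(z)+\gamma$. Thus $h(y)/h(z)\in[2^{-p},2^p]$. Let $Q$ be the agent's posterior when she acts. She knows $z$, so optimality gives $(a-z)(Q-z)\ge0$. Conditional on her information, the expected change in $L_t$ is
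\begin{equation}\label{eq:step}
\frac1\gamma\int_z^{z'}(y-Q)h(y)\,dy\le2^{p-1}S_t-2^{-p}h(z)(a-z)(Q-z),
\end{equation}
where $S_t=\gamma h(z)(a-z)^2$.

\emph{The first-order term.} Put $\mu=\Prb(\theta=1\mid o_t)$ and $d=\E[(a-z)(Q-z)\mid o_t]$. The agent's net payoff is $U(\mu,z)=\sup_e\{\E_e|Q-z|-C(e)\}$. The expectation inside this supremum is the total variation norm of $\mu(1-z)P_{e,1}-(1-\mu)zP_{e,0}$, so $U$ is $1$-Lipschitz in $\mu$. Therefore
\[
\E[|Q-z|\mid o_t]\ge U(\mu,z)\ge\max\{|\mu-z|,\ W(z,z)-|\mu-z|\}\ge\tfrac w2\sigma(z)^p.
\]
Now $(a-z)(Q-z)=(1-z)(Q-z)_++z(z-Q)_+$. This is at least $\sigma(z)|Q-z|$ and at least $(1-2z)(Q-z)$. Consequently,
\[
d\ge\tfrac w2\sigma(z)^{p+1},\qquad
\E[\varepsilon_t\mid o_t]=2\sigma(z)+(1-2z)(\mu-z)\le2\sigma(z)+d.
\]
If $\sigma(z)\ge\delta$, the first inequality gives $h(z)d\ge2^{-p-1}w\,\sigma(z)$. Since $h\ge1$, in all cases
\begin{equation}\label{eq:drift}
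\E[\varepsilon_t\mid o_t]\le2\delta_t+K_2\,h(z)d.
\end{equation}

\emph{The second-order term.} Write $\sigma_t=\sigma(z_t)$ and $\psi_t(s)=(s+\delta_t)^{1-p}$. A direct calculation gives
\[
\sigma_{t+1}=(1-\gamma_t)\sigma_t+\gamma_t(1-\gamma_t)(a_t-z_t)^2.
\]
Convexity of $\psi_t$ and the comparison of $h(z')$ with $h(z)$ yield
\begin{align*}
\psi_t((1-\gamma_t)\sigma_t)-\psi_t(\sigma_{t+1})&\ge(p-1)2^{-p-1}S_t,\\
\psi_t((1-\gamma_t)\sigma_t)-\psi_t(\sigma_t)&\le(p-1)2^p\gamma_t\delta_t^{1-p}\le(p-1)2^p\delta_t.
\end{align*}
Thus $S_t\le K_3[\psi_t(\sigma_t)-\psi_t(\sigma_{t+1})+\delta_t]$. Convexity also gives $\psi_t(s)-\psi_{t-1}(s)\le\delta_t^{1-p}-\delta_{t-1}^{1-p}$. Along every path, therefore,
\begin{equation}\label{eq:second}
\sum_{t=t_1}^TS_t\le K_3\Big(\delta_T^{1-p}+\sum_{t=t_1}^T\delta_t\Big)=O(T^{1-\lambda}),
\end{equation}
where we used $\delta_T^{1-p}\le\delta_T/\gamma_T\le T\delta_T$.

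\emph{Summation.} Put $\Lambda_t=\E L_t(z_t,\theta)\ge0$. Equations \eqref{eq:time}--\eqref{eq:drift} give
\[
\Lambda_{t+1}-\Lambda_t\le-K_4\E\varepsilon_t+2K_4\delta_t+2^{p-1}\E S_t+K_1B^{1-p}\E\varepsilon_{t+1},
\]
with $K_4=2^{-p}/K_2$. Choose $B$ so that $K_1B^{1-p}\le K_4/2$. Summing and using \eqref{eq:second}, we obtain
\begin{equation}\label{eq:sum}
\sum_{t\le T}\E\varepsilon_t=O(T^{1-\lambda}),
\end{equation}
with a constant that depends only on $p$, $w$, and $\alpha$.

\emph{Mistakes and costs.} By \eqref{eq:update}, $|a_t-\theta|=\varepsilon_t+(\varepsilon_{t+1}-\varepsilon_t)/\gamma_t$. Since $1/\gamma_t$ is increasing, summation by parts gives $M_T\le\sum_{t\le T}\varepsilon_t+\varepsilon_{T+1}/\gamma_T$. Some $T'\in[T,2T)$ satisfies $\E\varepsilon_{T'+1}\le T^{-1}\sum_{t\le2T}\E\varepsilon_t$. Hence
\[
\E M_T\le\E M_{T'}\le3\sum_{t\le2T}\E\varepsilon_t.
\]
An agent spends no more than the value of perfect information, which is
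\[
2\min\{\mu(1-z),(1-\mu)z\}\le2\sigma(\mu).
\]
Moreover, $\E\sigma(\mu)=\E(\theta-\mu)^2\le\E(\theta-z_t)^2\le\E\varepsilon_t$. The theorem now follows from \eqref{eq:sum}. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}

Put $p=2\beta/(2\beta-1)$, so that $p-1=1/(2\beta-1)$.

\emph{Part (i).} For $\eta\le1$, a signal of precision $\eta^2$ has gross value
\[
2\sigma(\mu)[2\PhiN(\eta/2)-1]\ge\tfrac23\sigma(\mu)\eta
\]
at the cutoff $\mu$. Take $\eta=(b\,\sigma(\mu))^{p-1}$ with $b=\min\{1,1/(3\kappa)\}$. Its cost is at most $\sigma(\mu)\eta/3$, so $W(\mu,\mu)\ge b^{p-1}\sigma(\mu)^p/3$. Apply Theorem~\ref{thm:upper} with $\alpha=p/(2p-1)=2\beta/(2\beta+1)$. Then $1-\lambda=2/(2\beta+1)$.

\emph{Belief movements under a public history.} In the rest of the proof, $X\lesssim Y$ means that $X$ is at most $Y$ times a constant with the dependence stated in the theorem. Let $\mu_t$ be the public belief, $c_t$ the cutoff, and $\chi_t$ the conditional probability of a purchase. If $\chi_t=0$, the belief does not move.

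If $\chi_t>0$, then $c_t\in(0,1)$. Lemma~\ref{lem:gauss} applies with $s_1=2\mu_t(1-c_t)$ and $s_0=2(1-\mu_t)c_t$, whose minimum is at most $2\sigma(\mu_t)$. Every purchased $\eta$ thus satisfies $\eta\lesssim\sigma(\mu_t)^{p-1}$. Given such a purchase, the probability of each action is at least $q_0$ and differs between states by at most $\eta$. It follows, also under mixing, that
\begin{equation}\label{eq:window}
|\logit c_t-\logit\mu_t|\lesssim\sigma(\mu_t)^{p-1},\qquad
|\logit\mu_{t+1}-\logit\mu_t|\lesssim\sigma(\mu_t)^{p-1}.
\end{equation}
In particular, beliefs remain interior. Since $\log\sigma$ is $1$-Lipschitz in log odds, $\sigma$ varies by a bounded factor between $\mu_t$ and $\mu_{t+1}$.

Let $P_\omega(a)$ be the probability of action $a$ given the history and the state, and $P(a)$ its probability given the history alone. Then $|P_1(a)-P_0(a)|\lesssim\chi_t\sigma(\mu_t)^{p-1}$ and $P(a)\ge\chi_tq_0$. Bayes' rule gives
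\begin{equation}\label{eq:variance}
\E[(\mu_{t+1}-\mu_t)^2\mid a_1,\ldots,a_{t-1}]
=\sigma(\mu_t)^2\sum_a\frac{(P_1(a)-P_0(a))^2}{P(a)}\lesssim\chi_t\sigma(\mu_t)^{2p}.
\end{equation}

There are two lower bounds on mistakes:
\begin{equation}\label{eq:mistakes}
\E M_T\ge q_0\,\E\sum_{t\le T}\chi_t,\qquad\E M_T\ge T\,\E\sigma(\mu_{T+1}).
\end{equation}
The first follows from Lemma~\ref{lem:gauss}. The second holds because $\E(a_t-\theta)^2\ge\E(\mu_{T+1}-\theta)^2=\E\sigma(\mu_{T+1})$ for $t\le T$.

\emph{Part (ii).} The function $g=\sigma^{2-2p}$ satisfies $|g''|\lesssim\sigma^{-2p}$. Since $\mu_t$ is a martingale, Taylor's theorem, \eqref{eq:variance}, and the first bound in \eqref{eq:mistakes} give $\E g(\mu_{T+1})\lesssim1+\E M_T$. The second bound and Jensen's inequality then imply
\[
\Big(\frac T{\E M_T}\Big)^{2p-2}\le\big(\E\sigma(\mu_{T+1})\big)^{2-2p}\le\E g(\mu_{T+1})\lesssim1+\E M_T.
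\]
This inequality bounds $\E M_T$ away from zero, and hence gives $T^{2p-2}\lesssim(\E M_T)^{2p-1}$. Finally, $(2p-2)/(2p-1)=2/(2\beta+1)$.

\emph{Part (iii).} Now $c_t=z_t$. Since $\gamma_1=1$, we have $z_2=a_1$. The second agent's posterior is interior, so she takes the other action and $z_3\in\{\gamma_2,1-\gamma_2\}$. From date 3 onward, $\log z_t$ and $\log(1-z_t)$ are nonpositive and fall by at most $|\log(1-\gamma_t)|$ per step. The total variation of each is therefore at most its initial absolute value plus twice the sum of these bounds. Thus, along every path,
\begin{equation}\label{eq:variation}
\sum_{t=3}^T|\logit z_{t+1}-\logit z_t|\lesssim\Gamma_T.
\end{equation}

Put $H=\sigma^{1-p}$, so that $|H''|\lesssim\sigma^{-1-p}$. For interior $\mu$ and $z$, let $\logit\hat z$ be the projection of $\logit z$ onto the interval with center $\logit\mu$ and radius $R\,\sigma(\mu)^{p-1}$. By \eqref{eq:window}, we can choose the constant $R$ so that, whenever $\chi_t>0$, the projection leaves $z_t$ unchanged at $\mu_t$ and at both possible values of $\mu_{t+1}$. Define
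\[
\Psi(\mu,z)=H(\hat z)+H'(\hat z)(\mu-\hat z).
\]
For fixed $\hat z$, this is affine in $\mu$. The belief is a martingale and moves only when $\chi_t>0$, so
\begin{equation}\label{eq:martingale}
\E\Psi(\mu_{t+1},z_t)=\E\Psi(\mu_t,z_t)\qquad(t\ge3).
\end{equation}

On the projection interval, $\sigma$ is within a constant factor of $\sigma(\mu)$, and $|\mu-\hat z|\lesssim\sigma(\mu)^p$. Hence $|\Psi(\mu,z)-H(\mu)|\lesssim1$. The derivative of $\Psi$ with respect to $\logit\hat z$ is $\sigma(\hat z)H''(\hat z)(\mu-\hat z)$, which is also bounded. So $\Psi$ is Lipschitz in $\logit z$, uniformly in $\mu$. By \eqref{eq:window}, $H(\mu_3)\lesssim1$. Combining these facts with \eqref{eq:variation} and \eqref{eq:martingale} gives $\E H(\mu_{T+1})\lesssim\Gamma_T$.

By Jensen's inequality, $\Gamma_T^{-1/(p-1)}\lesssim\E\sigma(\mu_{T+1})$. The second bound in \eqref{eq:mistakes} completes the proof. \qed

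\end{document}
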